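\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\an}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Scattering for the Hartree equation for random fields]{A short proof of scattering near the equilibria of the Hartree equation for random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
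The Hartree equation for random fields has spatially homogeneous Gaussian equilibria. Collot and de Suzzoni proved that small localised perturbations of them scatter in dimensions $d\geq4$. We give a short proof of their theorem, under fewer hypotheses and with unconditional uniqueness. The main step is an endpoint Strichartz estimate for the wave that a potential generates from the equilibrium. It removes the need for Besov spaces and for the Christ--Kiselev lemma. Linear stability is proved directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A mean-field model for a homogeneous gas}

We study the equation
\begin{equation}\label{eq}
i\partial_tX=-\Delta X+\big(w*\E|X|^2\big)X,
\end{equation}
where $X(t,x,\omega)$ is a complex random field on $\R\times\R^d$ and the pair potential $w$ is real and even. It was introduced by de Suzzoni \cite{dS} as a counterpart of the Hartree equation for density matrices, and it describes infinitely many fermions in a mean-field regime.

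For density matrices, scattering near homogeneous states was proved by Lewin and Sabin \cite{LS} for $d=2$, and by Chen, Hong and Pavlovi\'c \cite{CHP} for $d\geq3$. Borie, Hadama and Sabin \cite{BHS} reached the critical regularity for $d\geq 3$, using Leibniz rules for operators and Christ--Kiselev lemmas in Schatten spaces.

For \eqref{eq}, the first such result is that of Collot and de Suzzoni \cite{CS1}, for $d\geq4$. Their proof works in Besov spaces with two regularity indices and uses a product estimate from the Gross--Pitaevskii theory \cite{GNT}. They later treated $d=2,3$ by means of a quadratic cancellation \cite{CS2}. With Danesi and Mal\'ez\'e they included the exchange term, again in Besov spaces \cite{CDSM}. Hadama \cite{H} covered rough equilibria in Sobolev spaces, under other assumptions on the potential and the datum. His proof uses the Christ--Kiselev lemma and estimates for propagators with time-dependent potentials. Our aim is to prove the theorem of \cite{CS1} with as few tools as possible.

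\subsection{Statement of the result}

Given $f\in L^2(\R^d)$, put $g=|f|^2$ and $m=\int w\int g$. The Wiener integral
\[
Y(t,x)=\int_{\R^d}f(\eta)\,e^{i\eta\cdot x-it(m+|\eta|^2)}\,dW(\eta)
\]
has constant density $\E|Y|^2=\int g$, and so it solves \eqref{eq}.

\begin{theorem}\label{main}
Let $d\geq4$ and $s=\frac d2-1$. Assume that
\begin{itemize}
\item $f\in L^\infty(\R^d)$ and $\an\eta^sf\in L^2(\R^d)$;
\item $g=|f|^2$ is a continuous, strictly decreasing function of $|\eta|>0$.
\end{itemize}
There is $C(f)>0$ with the following property. Let $w\in L^1(\R^d)$ be real and even, with
\begin{equation}\label{hw}
\an\xi^s\hat w\in L^\infty,\qquad \|(\hat w)_-\|_{L^\infty}+\hat w(0)_+\leq C(f).
\end{equation}
Then there is $\epsilon=\epsilon(f,w)>0$ such that, whenever
\[
\|Z_0\|_{L^2_\omega H^s}+\|Z_0\|_{L^{2d/(d+2)}_xL^2_\omega}\leq\epsilon,
\]
equation \eqref{eq} has a solution $X\in Y+C(\R;L^2_\omega H^s)$ with $X(0)=Y(0)+Z_0$. It is unique in $Y+C(I;L^2_\omega H^s)$ for every interval $I\ni0$. Moreover, there are $Z_\pm\in L^2_\omega H^s$ such that
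\[
\big\|X(t)-Y(t)-e^{it(\Delta-m)}Z_\pm\big\|_{L^2_\omega H^s}\to0\qquad\text{as }t\to\pm\infty.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CS1}. There $f$ is bounded and radial, with $\an\eta^{\lceil s\rceil}f\in L^2$ and $\partial_r|f|^2<0$. The potential is in $W^{s,1}$, which gives $w\in L^1$ and $\an\xi^s\hat w\in L^\infty$. Its evenness is implicit in the use of $(\hat w)_-$. We do not need the further hypotheses of \cite{CS1} on $\nabla f$, on the Fourier transform of $g$, or on the integrability of $\an\xi\hat w$. As in \cite{CS1}, $\hat w$ may be large and positive away from the origin.
\end{remark}

Here is the idea of the proof. We solve for the perturbation $Z=X-Y$ and the density variation $\rho$ together. The delicate term is the wave $\int_0^tS(t-\tau)(VY)(\tau)\,d\tau$ generated by the potential $V=w*\rho$, where $S(t)=e^{it(\Delta-m)}$. Since $V$ is only square integrable in time, the Christ--Kiselev lemma places this wave in $L^q_t$ spaces with $q>2$ only. We reach $q=2$ by using the bound
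\begin{equation}\label{disp}
\big\|S(t-\tau)\big(UY(\tau)\big)\big\|_{L^\infty_xL^2_\omega}\lesssim|t-\tau|^{-d/2}\|U\|_{L^2},
\end{equation}
which takes one line to prove and has an $L^2$ norm on the right.

This endpoint is what shortens the argument. Once $V$ and $Z$ are both in $L^2_t$, the product $VZ$ is in $L^1_t$. By Minkowski's inequality it then acts on the density as a superposition of initial data, and needs no estimate of its own. The term $\E|Z|^2$ is handled by H\"older's and Sobolev's inequalities.

Several ingredients come from earlier work. The unknowns $(Z,\rho)$, formula \eqref{gal}, the smoothing estimates \eqref{sm1}--\eqref{sm2} and their use by duality are from \cite{CS1}. The sign analysis of the linear response is due to Lewin and Sabin \cite{LS}, and we write it through the one-dimensional marginal of $g$, as in \cite{NY,Y}. All of these are proved again below. The bound \eqref{disp} is a relative of the dispersive estimate for free transport \cite{BD} and of the Hilbert--Schmidt bounds used in \cite{FLLS}. Dyadic decomposition in $t-\tau$ is the classical route to endpoint estimates \cite{KT}. What appears to be new is the endpoint bound in Proposition \ref{wave}, and the scheme built on it.

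Section \ref{tools} lists the classical facts that we quote. Section \ref{principle} fixes the spaces and states the five properties needed for a contraction. These are checked in Sections \ref{products}--\ref{datum}, and the theorem is deduced in Section \ref{end}.

\subsection*{Notations}
We set $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$, acting in space only for functions of $(t,x)$. We write
\[
\LL^q=L^q_xL^2_\omega,\qquad \HH^\sigma=L^2_\omega H^\sigma_x,\qquad p=\frac{2d}{d-2},\qquad p'=\frac{2d}{d+2},
\]
\[
S(t)=e^{it(\Delta-m)},\qquad DF(t)=-i\int_0^tS(t-\tau)F(\tau)\,d\tau.
\]
Implicit constants depend only on $d$, $f$ and $w$.

\section{Toolbox}\label{tools}

We use the Sobolev embeddings $\dot H^1\subset L^p$, $L^{2d/(d+1)}\subset\dot H^{-1/2}$ and
\begin{equation}\label{sob}
H^s\subset L^q,\qquad \HH^s\subset L^2_\omega L^q_x\subset\LL^q\qquad(2\leq q\leq d).
\end{equation}
The last inclusion is Minkowski's inequality. Since $d\geq4$, the values $q=4$, $p$, $d/2$ and $2d/3$ are allowed.

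We quote three classical estimates for deterministic functions. The first is Strichartz's estimate \cite{KT}, applied to $\an\nabla^su$. The function $u=S(t)u_0+DF$ is continuous in $H^s$, and
\begin{equation}\label{stri}
\|u\|_{L^\infty_tH^s}+\|u\|_{L^2_tL^p}\lesssim\|u_0\|_{H^s}+\|\an\nabla^sF\|_{L^2_tL^{p'}}.
\end{equation}
The second is the fractional Leibniz rule \cite[Theorem 1]{GO}. With $\frac1{p'}=\frac12+\frac1d$ and \eqref{sob}, it reads
\begin{equation}\label{leib}
\|\an\nabla^s(uv)\|_{L^{p'}}\lesssim\|u\|_{H^s}\|v\|_{L^d}+\|u\|_{L^d}\|v\|_{H^s}\lesssim\|u\|_{H^s}\|v\|_{H^s}.
\end{equation}
The third concerns the unit ball of $\R^d$ \cite[Appendix B]{G}:
\begin{equation}\label{ball}
\big|\widehat{\one_{B(0,1)}}(x)\big|\lesssim\an x^{-(d+1)/2}.
\end{equation}

Of the Wiener integral we use only that $a\mapsto\int a\,dW$ is a linear isometry from $L^2(\R^d)$ into $L^2(\Omega)$. For a Hilbert space $H$ it extends to an isometry $L^2(\R^d;H)\to L^2(\Omega;H)$, which commutes with bounded operators on $H$. Since $\an{\xi+\eta}\lesssim\an\xi\an\eta$, we have for $\sigma\in\{0,s\}$
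\begin{equation}\label{mod}
\|e^{i\eta\cdot x}U\|_{H^\sigma}\lesssim\an\eta^s\|U\|_{H^\sigma},\qquad\text{and hence}\qquad\|UY(t)\|_{\HH^\sigma}\lesssim\|U\|_{H^\sigma}.
\end{equation}

\section{Principle of the proof}\label{principle}

For $X=Y+Z$, the Duhamel form of \eqref{eq} is
\begin{equation}\label{sys}
Z=S(t)Z_0+D\big((w*\rho)(Y+Z)\big),\qquad\rho=2\Re\E(\bar YZ)+\E|Z|^2.
\end{equation}
This is what we mean by a solution. It makes sense for every $Z\in C(I;\HH^s)$. Indeed, \eqref{sob} with $q=4$ gives $\rho\in C(I;L^2)$, then $w*\rho\in C(I;H^s)$, and then $(w*\rho)(Y+Z)\in C(I;\LL^2)$.

It is enough to treat $t\geq0$. The equation is invariant under $X(t)\mapsto\overline{X(-t)}$, and $\overline{Y(-t)}$ has the same form as $Y$, with the same $g$ and another isometry.

\begin{definition}
Let $\cR$ be the space of real functions in $L^2\cap\dot H^{-1/2}$, with $\|\rho\|_\cR^2=\int(1+|\xi|^{-1})|\hat\rho|^2d\xi$. We set
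\[
\Theta_0=\HH^s\cap\LL^{p'},\qquad\Theta_Z=C_b(\R_+;\HH^s)\cap L^2(\R_+;\LL^p),\qquad\Theta_\rho=L^2(\R_+;\cR).
\]
\end{definition}

By \eqref{hw}, the potential $V=w*\rho$ satisfies
\begin{equation}\label{pot}
\|V\|_{H^s}+\big\||\nabla|^{-1/2}V\big\|_{H^s}\lesssim\|\rho\|_\cR.
\end{equation}
The linear response of the equilibrium is the operator
\[
L\rho=2\Re\E\big(\bar YD((w*\rho)Y)\big).
\]

\begin{proposition}\label{five}
Under the hypotheses of Theorem \ref{main}, the following hold, with $V=w*\rho$.
\begin{enumerate}
\item $\|\Re\E(\bar ZZ')\|_{\Theta_\rho}\lesssim\|Z\|_{\Theta_Z}\|Z'\|_{\Theta_Z}$.
\item $\|S(t)Z_0+D(VZ)\|_{\Theta_Z}\lesssim\|Z_0\|_{\Theta_0}+\|\rho\|_{\Theta_\rho}\|Z\|_{\Theta_Z}$.
\item $\|D(VY)\|_{\Theta_Z}\lesssim\|\rho\|_{\Theta_\rho}$.
\item $1-L$ is an isomorphism of $\Theta_\rho$.
\item $\big\|\Re\E\big(\bar Y(S(t)Z_0+D(VZ))\big)\big\|_{\Theta_\rho}\lesssim\|Z_0\|_{\Theta_0}+\|\rho\|_{\Theta_\rho}\|Z\|_{\Theta_Z}$.
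\end{enumerate}
\end{proposition}

\section{Products and Strichartz estimates}\label{products}

\begin{proof}[Proof of Proposition \ref{five} (1)]
At each time, Sobolev's and H\"older's inequalities give
\begin{align*}
\|\Re\E(\bar ZZ')\|_\cR&\lesssim\|\E(\bar ZZ')\|_{L^2}+\|\E(\bar ZZ')\|_{L^{2d/(d+1)}}\\
&\leq\big(\|Z\|_{\LL^d}+\|Z\|_{\LL^{2d/3}}\big)\|Z'\|_{\LL^p}\lesssim\|Z\|_{\HH^s}\|Z'\|_{\LL^p}.
\end{align*}
Take the $L^2$ norm in time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{five} (2)]
Apply \eqref{stri} and \eqref{leib} for each $\omega$, and take the $L^2_\omega$ norm, which commutes with the $L^2_t$ norm. This gives
\begin{equation}\label{VZ}
\|S(t)Z_0+D(VZ)\|_{\Theta_Z}\lesssim\|Z_0\|_{\HH^s}+\|V\|_{L^2_tH^s}\|Z\|_{L^\infty_t\HH^s},
\end{equation}
with continuity in time by dominated convergence. We conclude by \eqref{pot}.
\end{proof}

\section{Linear terms}\label{linear}

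\subsection{The wave generated from the equilibrium}

The following is property (3).

\begin{proposition}\label{wave}
If $\rho\in\Theta_\rho$ and $V=w*\rho$, then $D(VY)\in C(\R_+;\HH^s)$ and
\[
\|D(VY)\|_{L^\infty_t\HH^s}+\|D(VY)\|_{L^2_t\LL^p}\lesssim\|\rho\|_{\Theta_\rho}.
\]
\end{proposition}

We deduce it from three estimates at fixed time.

\begin{lemma}\label{three}
For $t\in\R$ and $U\in L^2(\R\times\R^d)$ with compact support in time, let
\[
\Gamma_tU=\int_\R S(t-\tau)\big(U(\tau)Y(\tau)\big)\,d\tau.
\]
Then, uniformly in $t$,
\begin{align}
\|\Gamma_tU\|_{\HH^\sigma}&\lesssim\big\||\nabla|^{-1/2}U\big\|_{L^2_\tau H^\sigma}\quad\text{for }\sigma\in\{0,s\},\label{sm1}\\
\|\Gamma_tU\|_{\LL^p}&\lesssim\big\||\nabla|^{1/2}U\big\|_{L^2_{\tau,x}},\label{sm2}\\
\|\Gamma_tU\|_{\LL^\infty}&\lesssim T^{-(d-1)/2}\|U\|_{L^2_{\tau,x}}\quad\text{if }U(\tau)=0\text{ for }|t-\tau|<T.\label{sm3}
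\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{wave}]
We have $D(VY)(t)=-iS(t)\Gamma_0(\one_{[0,t]}V)$. So \eqref{sm1} and \eqref{pot} give the bound in $\HH^s$. Applied to $\one_{[t,t']}V$, they also give continuity.

Extend $\rho$ by zero to negative times. Let $I_0=[0,1)$ and $I_j=[2^{j-1},2^j)$ for $j\geq1$, and put
\[
Z_j(t)=\Gamma_t(\one_{t-I_j}V),\qquad a_j(t)=\|\rho\|_{L^2([t-2^j,t];\cR)}.
\]
Then $D(VY)=-i\sum_{j\geq0}Z_j$, and $\|a_j\|_{L^2(\R)}=2^{j/2}\|\rho\|_{\Theta_\rho}$ by Fubini's theorem. By \eqref{sm1}, \eqref{sm3} and \eqref{pot},
\[
\|Z_j(t)\|_{\HH^s}\lesssim a_j(t)\quad(j\geq0),\qquad\|Z_j(t)\|_{\LL^\infty}\lesssim2^{-j(d-1)/2}a_j(t)\quad(j\geq1).
\]
We use \eqref{sob} for $j=0$, and H\"older's inequality $\|u\|_{\LL^p}\leq\|u\|_{\LL^2}^{1-2/d}\|u\|_{\LL^\infty}^{2/d}$ for $j\geq1$. In both cases $\|Z_j(t)\|_{\LL^p}\lesssim2^{-j(1-1/d)}a_j(t)$. Hence
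\[
\|D(VY)\|_{L^2_t\LL^p}\lesssim\sum_{j\geq0}2^{-j(\frac12-\frac1d)}\|\rho\|_{\Theta_\rho}\lesssim\|\rho\|_{\Theta_\rho}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{three}]
For $U\in L^2(\R^d)$, Galilean invariance gives
\begin{equation}\label{gal}
S(t-\tau)\big(UY(\tau)\big)=\int f(\eta)e^{i\eta\cdot x-it(m+|\eta|^2)}\big(e^{i(t-\tau)\Delta}U\big)\big(x-2(t-\tau)\eta\big)\,dW(\eta).
\end{equation}
The second moment of this field at the point $x$ is
\[
\int g(\eta)\,\big|e^{i(t-\tau)\Delta}U\big|^2\big(x-2(t-\tau)\eta\big)\,d\eta\leq\frac{\|g\|_{L^\infty}\|U\|_{L^2}^2}{|2(t-\tau)|^d}.
\]
This is \eqref{disp}, and \eqref{sm3} follows by the Cauchy--Schwarz inequality in $\tau$.

Now let $U$ be as in the lemma. Integrating \eqref{gal} in $\tau$, we get
\begin{gather*}
\Gamma_tU=\int f(\eta)e^{i\eta\cdot x-it(m+|\eta|^2)}u_\eta(x)\,dW(\eta),\\
\hat u_\eta(\xi)=\int_\R e^{-i(t-\tau)(|\xi|^2+2\xi\cdot\eta)}\hat U(\tau,\xi)\,d\tau.
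\end{gather*}
The radial function $G=\an\eta^{2s}g$ is integrable and locally bounded. So its integrals over hyperplanes are bounded: for $a\in\R$,
\begin{equation}\label{plane}
\begin{aligned}
\int_{\R^{d-1}}G(a,y)\,dy&=|\mathbb S^{d-2}|\int_{|a|}^\infty G(r)(r^2-a^2)^{\frac{d-3}2}r\,dr\\
&\leq|\mathbb S^{d-2}|\int_0^\infty G(r)r^{d-2}dr=:B<\infty.
\end{aligned}
\end{equation}
For fixed $\xi\neq0$, the quantity $\hat u_\eta(\xi)$ depends on $\eta$ only through $a=\eta\cdot\xi/|\xi|$. Up to a phase, it is a Fourier transform in $\tau$ evaluated at $-2|\xi|a$. By \eqref{plane} and Plancherel's theorem,
\begin{equation}\label{planch}
\int G(\eta)|\hat u_\eta(\xi)|^2d\eta\leq\frac{\pi B}{|\xi|}\int_\R|\hat U(\tau,\xi)|^2d\tau.
\end{equation}
On the other hand, \eqref{mod} and the inequalities of Minkowski and Sobolev give
\begin{gather*}
\|\Gamma_tU\|_{\HH^\sigma}^2\lesssim\int G(\eta)\|u_\eta\|_{H^\sigma}^2d\eta,\\
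\|\Gamma_tU\|_{\LL^p}^2=\Big\|\int g(\eta)|u_\eta|^2d\eta\Big\|_{L^{p/2}}\lesssim\int G(\eta)\|\nabla u_\eta\|_{L^2}^2d\eta.
\end{gather*}
Integrating \eqref{planch} against $\an\xi^{2\sigma}d\xi$ and $|\xi|^2d\xi$ proves \eqref{sm1} and \eqref{sm2}.
\end{proof}

\subsection{The linear response}

Let $\varphi(a)=\int_{\R^{d-1}}g(a,y)\,dy$. This function is even, integrable and strictly decreasing in $|a|$. It is continuous by dominated convergence, since $g(a,y)\leq g(0,y)$ and \eqref{plane} holds. Also $\hat g(x)=\hat\varphi(|x|)$.

For $0<\lambda<\|g\|_{L^\infty}$, the set $\{g>\lambda\}$ is, up to a null set, a centred ball of some radius $R_\lambda$. Write $g=\int\one_{\{g>\lambda\}}d\lambda$ and use \eqref{ball}. As $\frac{d+1}2>2$ and $R^{d-2}\leq1+R^d$, we find
\[
A:=\int_0^\infty r|\hat\varphi(r)|\,dr\lesssim\int_0^{\|g\|_{L^\infty}}R_\lambda^{d-2}\,d\lambda\lesssim\|g\|_{L^\infty}+\|g\|_{L^1}<\infty.
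\]
We choose $C(f)=1/A$. For $\nu\in\R$ and $k\geq0$, define
\[
M(\nu,k)=\int_0^\infty e^{-i\nu r}\,\frac{\sin(kr/2)}k\,\hat\varphi(r)\,dr,
\]
where the quotient means $r/2$ if $k=0$. Then $|M|\leq A/2$.

\begin{lemma}\label{penrose}
There is $c>0$ such that $|1+\theta\hat w(\xi)M(\nu,|\xi|)|\geq c$ for all $\theta\in[0,1]$, $\nu\in\R$ and $\xi\in\R^d$.
\end{lemma}

\begin{proof}
The map $k\mapsto k^{-1}\sin(kr/2)\hat\varphi(r)$ is continuous from $[0,\infty)$ to $L^1(\R_+)$. So $M$ is continuous, and by the Riemann--Lebesgue lemma it tends to $0$ as $|\nu|\to\infty$, locally uniformly in $k$. Since $\hat w$ is continuous and vanishes at infinity, the same is true of $(\nu,\xi)\mapsto\hat w(\xi)M(\nu,|\xi|)$. By compactness, it suffices to show that this function takes no value in $(-\infty,-1]$.

If $\xi=0$ or $\hat w(\xi)\leq0$, then $|\hat wM|\leq\frac12$ by \eqref{hw}. Suppose that $k=|\xi|>0$ and $\hat w(\xi)>0$. The function $\psi(u)=\varphi(\frac k2-u)-\varphi(\frac k2+u)$ is odd, and positive for $u>0$. As $\varphi$ is even,
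\[
\sin(kr/2)\,\hat\varphi(r)=\int_\R\sin\big((\tfrac k2-a)r\big)\varphi(a)\,da=\int_0^\infty\sin(ur)\psi(u)\,du.
\]
The left side is integrable in $r$. Inverting this sine transform gives
\[
\Im M(\nu,k)=-\frac\pi{2k}\psi(\nu)\neq0\qquad\text{for }\nu\neq0.
\]
Integrating the same identity against $e^{-\delta r}dr$ on $\R_+$ gives
\[
kM(0,k)=\lim_{\delta\to0^+}\int_0^\infty\frac{u\,\psi(u)}{u^2+\delta^2}\,du\geq0.
\]
So $\hat wM$ is either non-real or nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{five} (4)]
By \eqref{gal} and the Wiener isometry, the map
\[
U\mapsto\E\big(\bar Y(t)S(t-\tau)(UY(\tau))\big)
\]
is the Fourier multiplier with symbol $e^{-i(t-\tau)|\xi|^2}\hat g(2(t-\tau)\xi)$. Multipliers with real even symbols preserve real functions. Therefore, extending $\rho$ by zero to $t<0$,
\[
\widehat{L\rho}(\cdot,\xi)=K_\xi*_t\hat\rho(\cdot,\xi),\qquad K_\xi(t)=-2\,\one_{t>0}\,\hat w(\xi)\sin(t|\xi|^2)\,\hat\varphi(2t|\xi|).
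\]
The convolution also vanishes for $t<0$. For $\xi\neq0$ the kernel is integrable, and the substitution $r=2t|\xi|$ gives
\[
\int e^{-i\lambda t}K_\xi(t)\,dt=-\hat w(\xi)\,M\Big(\frac\lambda{2|\xi|},|\xi|\Big).
\]
By Plancherel's theorem $L$ is bounded on $\Theta_\rho$, and Lemma \ref{penrose} gives
\[
\|(1-\theta L)\rho\|_{\Theta_\rho}\geq c\|\rho\|_{\Theta_\rho}\qquad(0\leq\theta\leq1).
\]
So if $1-\theta L$ is invertible, its inverse has norm at most $1/c$. By a Neumann series, $1-\theta'L$ is then invertible whenever $|\theta'-\theta|\,\|L\|<c$. Finitely many such steps lead from $\theta=0$ to $\theta=1$.
\end{proof}

\section{The initial datum and the last quadratic term}\label{datum}

Both terms in property (5) are controlled by the dual of the smoothing estimates.

\begin{lemma}\label{dual}
Uniformly in $\tau\in\R$,
\[
\big\|\Re\E\big(\bar Y(t)S(t-\tau)u\big)\big\|_{L^2_t(\R;\cR)}\lesssim\|u\|_{\LL^2}+\|u\|_{\LL^{p'}}.
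\]
\end{lemma}

\begin{proof}
Let $\beta(t)=\E(\bar Y(t)S(t-\tau)u)$, which is bounded in $L^2_x$. If $\hat U$ belongs to $C_c^\infty(\R\times(\R^d\setminus\{0\}))$, then
\[
\iint\beta\,\bar U\,dx\,dt=\int\E\big(u\,\overline{\Gamma_\tau U}\big)\,dx.
\]
So \eqref{sm1} with $\sigma=0$ gives $\|\beta\|_{L^2_t\dot H^{1/2}}\lesssim\|u\|_{\LL^2}$, and \eqref{sm2} gives $\|\beta\|_{L^2_t\dot H^{-1/2}}\lesssim\|u\|_{\LL^{p'}}$. It remains to note that $1\leq|\xi|+|\xi|^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{five} (5)]
Apply Lemma \ref{dual} to $u=Z_0$ at time $0$, and to $u=-i(VZ)(\tau)$ at each time $\tau>0$. By Minkowski's inequality in $\tau$, the left side of (5) is at most a constant times
\[
\|Z_0\|_{\Theta_0}+\int_0^\infty\big(\|VZ\|_{\LL^2}+\|VZ\|_{\LL^{p'}}\big)\,d\tau.
\]
By H\"older's inequality, \eqref{sob} and \eqref{pot}, the integrand is at most
\[
\big(\|V\|_{L^d}+\|V\|_{L^{d/2}}\big)\|Z\|_{\LL^p}\lesssim\|\rho\|_\cR\|Z\|_{\LL^p}.
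\]
The Cauchy--Schwarz inequality in $\tau$ concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

\emph{Existence.} For $u=(Z,\rho)\in\Theta_Z\times\Theta_\rho$, define successively
\begin{align*}
Z^\flat&=S(t)Z_0+D((w*\rho)Z),\\
\rho^\sharp&=(1-L)^{-1}\big(2\Re\E(\bar YZ^\flat)+\E|Z|^2\big),\\
Z^\sharp&=Z^\flat+D((w*\rho^\sharp)Y).
\end{align*}
By Proposition \ref{five}, the map $u\mapsto(Z^\sharp,\rho^\sharp)$ has the form $u\mapsto u_0+Q(u,u)$. Here $Q$ is real bilinear and, for some $C$,
\[
\|u_0\|\leq C\epsilon,\qquad\|Q(u,v)\|\leq C\|u\|\|v\|.
\]
If $4C^2\epsilon<1$, the map is a contraction of the closed ball of radius $2C\epsilon$. Its fixed point satisfies $Z=Z^\flat+D((w*\rho)Y)$ and
\[
\rho=L\rho+2\Re\E(\bar YZ^\flat)+\E|Z|^2=2\Re\E(\bar YZ)+\E|Z|^2.
\]
This is \eqref{sys}.

\medskip
\emph{Scattering.} Let $0\leq t_1\leq t_2$ and $\rho_1=\one_{[t_1,\infty)}\rho$. Then
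\[
Z(t_2)-S(t_2-t_1)Z(t_1)=D\big((w*\rho_1)(Y+Z)\big)(t_2).
\]
Properties (2) and (3) give
\[
\|S(-t_2)Z(t_2)-S(-t_1)Z(t_1)\|_{\HH^s}\lesssim\big(1+\|Z\|_{\Theta_Z}\big)\|\rho_1\|_{\Theta_\rho},
\]
which tends to $0$ as $t_1\to\infty$. So $S(-t)Z(t)$ has a limit $Z_+$ in $\HH^s$.

\medskip
\emph{Uniqueness.} Let $Z,Z'\in C([0,T];\HH^s)$ solve \eqref{sys}, with norms at most $R$ and potentials $V,V'$. By \eqref{sob} with $q=4$ and \eqref{hw}, at each time
\[
\|V'\|_{H^s}\lesssim R+R^2,\qquad\|V-V'\|_{H^s}\lesssim(1+R)\|Z-Z'\|_{\HH^s}.
\]
Suppose that $Z=Z'$ on $[0,t_0]$, and let $J=[t_0,t_0+\delta]\cap[0,T]$. In the identity
\[
Z-Z'=D((V-V')Y)+D((V-V')Z)+D(V'(Z-Z')),
\]
estimate the first term by \eqref{mod} and the other two by \eqref{VZ}, with the potentials cut off to $J$. This gives
\[
\|Z-Z'\|_{L^\infty(J;\HH^s)}\leq C_R(\delta+\delta^{1/2})\|Z-Z'\|_{L^\infty(J;\HH^s)}.
\]
So $Z=Z'$ on $J$ for some $\delta>0$ independent of $t_0$, and hence on $[0,T]$. Negative times follow from the symmetry noted in Section \ref{principle}. \qed

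\end{document}
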